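\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The second Zassenhaus conjecture for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C05; Secondary: 20C30, 20C20, 16S34}

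\begin{abstract}
We prove the second Zassenhaus conjecture for all alternating groups: every augmentation-preserving automorphism of $\Z\Alt_n$ is a group automorphism followed by conjugation with a unit of $\Q\Alt_n$, and every group basis of $\Z\Alt_n$ is rationally conjugate to $\Alt_n$. The main step is in characteristic $2$. There we interchange runners of the abacus to reach a block in which the required decomposition numbers are visibly odd, and use perverse equivalences to carry the conclusion back.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. A \emph{group basis} of $\Z G$ is a group of units of augmentation $1$ which is a $\Z$-basis of $\Z G$. The second of the conjectures of Zassenhaus asserts that every group basis is conjugate to $G$ by a unit of $\Q G$ (see, for example, \cite{RT}, \cite{Sehgal}). It holds for nilpotent groups \cite{RS}. Roggenkamp and Scott found a soluble counterexample (see \cite{Klingler}), but the question remained for the simple groups and their relatives. Peterson \cite{Peterson} settled it for the symmetric groups in 1976. It was later established for the finite Coxeter groups \cite{BGK}, the minimal simple groups \cite{BHK}, families of groups of Lie type of small rank \cite{Bleher}, and many sporadic groups \cite{BK}. A basic tool in the later works, developed by Bleher, Hiss and Kimmerle \cite{BHK}, is that an automorphism of $\Z G$ acts compatibly on the ordinary and the modular representations of $G$.

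For the alternating groups $\Alt_n$, as far as we know, only small degrees have been dealt with. Each self-conjugate partition of $n$ labels a pair of irreducible characters of $\Alt_n$, and one has to show that an automorphism of $\Z\Alt_n$ which interchanges one pair interchanges them all. There are three obstacles:
\begin{itemize}
\item Any set of these pairs is interchanged by an automorphism of the ordinary character table.
\item Decomposition numbers in odd characteristic are not enough. For a square partition and any odd prime $p$, the two characters either have the same reduction modulo $p$ or have defect zero.
\item In characteristic $2$ the blocks involved have arbitrary cores and unbounded weights, and their decomposition matrices are unknown.
\end{itemize}
In this paper we prove the conjecture for $\Alt_n$ for every $n$. The statement on automorphisms holds over any subring of a number field in which no prime $p\leq n$ is invertible.

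Our use of runner interchanges resembles that in Tan's work \cite{Tan}, which extends the formulas for Rouquier blocks to certain partitions with arbitrary cores. There the quotient of a partition is held fixed while its core is changed by interchanging runners. These interchanges need not be Morita equivalences of the kind found by Scopes \cite{Scopes}. It is enough that divided powers of the branching operators behave well on the particular partitions being studied. We argue in the following way. Given two neighbouring self-conjugate partitions in a $2$-block, we vary the core until one divided power sends both to the same partition. In the block thus reached, they share an odd decomposition number. This block belongs in general to another symmetric group, on which the given automorphism does not act. We show that the odd decomposition number constrains the automorphism nevertheless, because the equivalences of Chuang and Rouquier \cite{CR}, \cite{CR2} which realise the interchanges are perverse. Different $2$-blocks are then joined by applying the same divided powers at suitable odd primes.

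Section 2 recalls the results that we quote. In section 3 we state the main theorem and deduce the conjecture from it. The two parts of the theorem are proved in sections 4 and 5.

\section{Preliminaries}

Throughout, $p$ is a prime and $\F$ is an algebraic closure of $\F_p$. All modules are finite-dimensional.

\subsection{Partitions}
We display a partition $\lambda$ by placing beads at the odd integers in
$$X(\lambda)=\{2(\lambda_r-r)+1 \mid r\geq 1\}.$$
The runners of the $p$-abacus \cite[Section 2.7]{JK} are then the classes of odd integers modulo $2p$. The node in row $r$ and column $s$ has \emph{content} $s-r$, and its \emph{residue} is its content modulo $p$. Adding a node of content $j$ moves a bead from $2j-1$ to $2j+1$. For a residue $i$, let $s_i\lambda$ be obtained by interchanging the positions $2j-1$ and $2j+1$ for all $j\equiv i \pmod p$. This interchanges two adjacent runners.

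Let $I$ be a set of residues, no two of which differ by $1$. Write $\lambda^I$ for the partition obtained from $\lambda$ by removing all its removable nodes with residue in $I$. The pairs $\{2j-1,2j+1\}$, for $j$ with residue in $I$, are disjoint. Hence adding or removing a node with residue in $I$ does not change $\lambda^I$.

Let $\SC_n$ be the set of self-conjugate partitions of $n$. A partition $\lambda$ is self-conjugate if and only if exactly one of $x$ and $-x$ is occupied for every odd $x$. In this case the set $H(\lambda)$ of positive elements of $X(\lambda)$ is the set of diagonal hook lengths of $\lambda$. The map $\lambda\mapsto H(\lambda)$ is a bijection from $\SC_n$ to the sets of positive odd integers with sum $n$. Define the \emph{charge} of $\lambda\in\SC_n$ by
$$\ch(\lambda)=|\{h\in H(\lambda)\mid h\equiv 1 \bmod 4\}|-|\{h\in H(\lambda)\mid h\equiv 3 \bmod 4\}|.$$
Then $\ch(\lambda)\equiv n\pmod 4$. The charge is the number of occupied positive positions minus the number of vacant negative positions on the runner $1+4\Z$. Thus two self-conjugate partitions have the same $2$-core if and only if they have the same charge.

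\subsection{Characters}
Let $\chi^\lambda$ be the irreducible character of $\Sym_n$ labelled by $\lambda$, and let $S^\lambda$ be the Specht module over $\F$. Let $\tau$ be the automorphism of $\Alt_n$ given by conjugation with $(1\,2)$. The following facts may be found in \cite[Sections 2.4 and 2.5]{JK}.

If $\lambda$ is not self-conjugate, then $\chi^\lambda$ remains irreducible on $\Alt_n$. If $\lambda\in\SC_n$ and $n\geq 2$, then it restricts to a sum $\chi^\lambda_++\chi^\lambda_-$ of two irreducible characters, which are interchanged by $\tau$. These restrictions account for all irreducible characters of $\Alt_n$. Furthermore,
\begin{equation}\label{E:value}
\chi^\lambda(g)=\pm1 \quad\text{if $\lambda\in\SC_n$ and $g$ has cycle type $H(\lambda)$.}
\end{equation}

\subsection{Branching}
For each residue $i$ and each $r\geq0$ there is an exact functor $e_i^{(r)}$ from $\F\Sym_n$-modules to $\F\Sym_{n-r}$-modules, the $r$-th divided power of $i$-restriction. In the Grothendieck group it sends $[S^\lambda]$ to $\sum[S^\rho]$, where $\rho$ runs over the partitions obtained by removing $r$ removable nodes of residue $i$ from $\lambda$. Tensoring with the sign representation interchanges $e_i^{(r)}$ and $e_{-i}^{(r)}$. For a simple module $L$, let $\varepsilon_i(L)$ be the largest $r$ with $e_i^{(r)}L\neq0$. We need the following part of Kleshchev's branching rules.

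\begin{thm}[{\cite[Section 11.2]{Kbook}}]\label{T:branch}
Let $L$ be simple and $r=\varepsilon_i(L)$. Then $e_i^{(r)}L$ is simple, and $L$ is determined up to isomorphism by $r$ and $e_i^{(r)}L$.
\end{thm}

It has a well-known consequence for decomposition numbers (compare \cite{K97}).

\begin{lem}\label{L:row}
Suppose that $\lambda$ has exactly $r$ removable nodes of residue $i$, and let $\rho=\lambda^{\{i\}}$. Then $e_i^{(r)}$ induces a bijection, preserving multiplicities, from the composition factors of $S^\lambda$ which it does not annihilate to the composition factors of $S^\rho$. The factor corresponding to a given factor $D$ of $S^\rho$ depends only on $D$, $i$ and $r$.
\end{lem}

\begin{proof}
As $e_i^{(r+1)}S^\lambda=0$, each composition factor $L$ of $S^\lambda$ has $\varepsilon_i(L)\leq r$. Since $[e_i^{(r)}S^\lambda]=[S^\rho]$, the assertions follow from exactness and Theorem \ref{T:branch}.
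\end{proof}

\subsection{Perverse equivalences}
Let $B$ and $B'$ be finite-dimensional algebras, and let $\Theta\colon D^b(B)\to D^b(B')$ be a perverse equivalence in the sense of \cite{CR2}. We use only the following consequence of the definition. There are chains of Serre subcategories
$$0=\A_0\subseteq\dots\subseteq\A_s=B\text{-mod},\qquad 0=\A'_0\subseteq\dots\subseteq\A'_s=B'\text{-mod},$$
and integers $n_1,\dots,n_s$, such that for $1\leq r\leq s$:
\begin{enumerate}
\item[(P1)] if $M\in\A_r$, then $H^j(\Theta M)$ lies in $\A'_r$ for all $j$, and in $\A'_{r-1}$ for $j\neq n_r$;
\item[(P2)] if $M\in\A'_r$, then $H^j(\Theta^{-1}M)$ lies in $\A_r$ for all $j$, and in $\A_{r-1}$ for $j\neq -n_r$.
\end{enumerate}
The inverse of a perverse equivalence is perverse.

If $B$ is a block of $\F\Sym_n$, then the partitions $s_i\lambda$, for $\lambda$ in $B$, are the partitions in a block $s_iB$ of a symmetric group algebra.

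\begin{thm}[Chuang and Rouquier]\label{T:CR}
There is a perverse equivalence $\Theta\colon D^b(B)\to D^b(s_iB)$ such that $[\Theta S^\lambda]=\pm[S^{s_i\lambda}]$ in the Grothendieck group for every $\lambda$ in $B$.
\end{thm}

The equivalence is that of \cite[Theorem 6.4 and Section 7.1]{CR}, and it acts on the Grothendieck group as the simple reflection of $SL_2$. This gives the stated formula, because the partitions with a given $\lambda^{\{i\}}$ form the standard basis of a tensor power of the natural $\mathfrak{sl}_2$-module in the Fock space. Perversity is proved in \cite[Section 8]{CR2}; see \cite{HLLY} for a published generalisation.

\subsection{Group rings}\label{S:rings}
Let $G$ be a finite group, and let $R$ be a subring of a number field in which no prime divisor of $|G|$ is invertible. An $R$-algebra automorphism $\alpha$ of $RG$ is \emph{normalised} if it preserves the augmentation. Write $K_g$ for the class sum of $g\in G$. The class sum correspondence of Glauberman, Passman and Saksonov gives the following.

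\begin{thm}[see \cite{RT}, \cite{Sehgal}]\label{T:class}
A normalised automorphism $\alpha$ of $RG$ permutes the class sums. If $\alpha(K_g)=K_h$, then $\alpha(K_{g^p})=K_{h^p}$ for every prime $p$ dividing $|G|$.
\end{thm}

Twisting by $\alpha$ permutes the irreducible characters of $G$; we write $\chi^\alpha=\chi\circ\alpha$. If $\alpha(K_g)=K_h$, then $\chi^\alpha(g)=\chi(h)$. For $p$ dividing $|G|$, choose a splitting $p$-modular system whose valuation ring contains $R$ and has residue field $\F$. Then $\alpha$ induces an automorphism of $\F G$. The resulting twist $M\mapsto M^\alpha$ commutes with the decomposition map and with the lifting of projective modules.

\section{Setup}

From now on $n\geq4$, and $R$ is a subring of a number field in which no prime $p\leq n$ is invertible. Let $K$ be its field of fractions.

\begin{Def}
A normalised automorphism of $R\Alt_n$ is \emph{type-preserving} if it sends each class sum to a class sum of the same cycle type.
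\end{Def}

The first reduction is standard; compare \cite{Peterson}.

\begin{lem}\label{L:type}
Every normalised automorphism $\alpha$ of $R\Alt_n$ becomes type-preserving after composition with a suitable automorphism of $\Alt_n$.
\end{lem}

\begin{proof}
For $n\neq6$, the restriction of $\chi^{(n-1,1)}$ is the only irreducible character of $\Alt_n$ of degree $n-1$ (see \cite{Rasala} for $n\geq9$, and the character tables for smaller $n$). For $n=6$ there are two, and an automorphism of $\Alt_6$ interchanges them. So we may assume that $\alpha$ fixes the natural permutation character. If $\alpha(K_g)=K_h$, then by Theorem \ref{T:class} the permutations $g^r$ and $h^r$ have the same number of fixed points for $1\leq r\leq n$. Hence $g$ and $h$ have the same cycle type.
\end{proof}

Let $\alpha$ be type-preserving. Then $\alpha$ fixes the restriction of every character of $\Sym_n$. As the decomposition map is surjective, it follows that
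\begin{equation}\label{E:fix}
[(\Res M)^\alpha]=[\Res M]
\end{equation}
for every $p\leq n$ and every $\F\Sym_n$-module $M$. Here and below, $\Res$ and $\Ind$ denote restriction and induction between $\Sym_n$ and $\Alt_n$. It also follows that $\alpha$ preserves each pair $\{\chi^\lambda_+,\chi^\lambda_-\}$.

\begin{Def}
For $\lambda\in\SC_n$, put $\eta_\alpha(\lambda)=1$ if $\alpha$ fixes $\chi^\lambda_+$ and $\chi^\lambda_-$, and $\eta_\alpha(\lambda)=-1$ if it interchanges them.
\end{Def}

We shall compare these signs by means of odd decomposition numbers. All those that we need come from the next lemma, whose hypothesis concerns just two partitions and places no restriction on their block.

\begin{lem}\label{L:odd}
Let $p$ be any prime, let $i$ be a residue with $2i\not\equiv\pm1\pmod p$, and put $I=\{i,-i\}$. Let $\lambda$ and $\nu$ be self-conjugate partitions of the same size with $\lambda^I=\nu^I=\rho$. Suppose that $p$ divides no element of $H(\rho)$. Then there is a simple module $L\cong L\otimes\sgn$ such that $[S^\lambda:L]$ and $[S^\nu:L]$ are equal and odd.
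\end{lem}

\begin{proof}
Note that $\rho$ is self-conjugate, since $I=-I$. A permutation $g$ of cycle type $H(\rho)$ is even and $p$-regular. By \eqref{E:value},
$$\pm1=\sum_D\,[S^\rho:D]\,\varphi_D(g),$$
where $\varphi_D$ is the Brauer character of the simple module $D$. The terms for $D$ and $D\otimes\sgn$ are equal. Since $\frac12$ is not an algebraic integer, there is a $D\cong D\otimes\sgn$ with $[S^\rho:D]$ odd.

Let $r=(|\lambda|-|\rho|)/|I|$. By symmetry, each of $\lambda$ and $\nu$ has exactly $r$ removable nodes of each residue in $I$. Put $E=e_i^{(r)}$ if $|I|=1$, and $E=e_{-i}^{(r)}e_i^{(r)}$ otherwise. Apply Lemma \ref{L:row} once or twice. It shows that $S^\lambda$ has a unique composition factor $L$, up to isomorphism, with $EL\cong D$, that $S^\nu$ yields the same $L$, and that
$$[S^\lambda:L]=[S^\rho:D]=[S^\nu:L].$$
As $i$ and $-i$ are not adjacent, $e_i^{(r)}$ and $e_{-i}^{(r)}$ commute on the Grothendieck group. Therefore $[E(L\otimes\sgn)]=[D\otimes\sgn]=[D]$. Now $L\otimes\sgn$ is also a composition factor of $S^\lambda$, so $L\otimes\sgn\cong L$ by uniqueness.
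\end{proof}

Here is our main theorem.

\begin{thm}\label{T:main}
Let $\alpha$ be a type-preserving automorphism of $R\Alt_n$.
\begin{enumerate}
\item If $\lambda,\nu\in\SC_n$ have the same $2$-core, then $\eta_\alpha(\lambda)=\eta_\alpha(\nu)$.
\item The function $\eta_\alpha$ is constant on $\SC_n$.
\end{enumerate}
\end{thm}

Before proving it, we deduce the two forms of the conjecture.

\begin{cor}\label{C:aut}
Every normalised automorphism of $R\Alt_n$ is the composition of an automorphism of $\Alt_n$ and conjugation by a unit of $K\Alt_n$.
\end{cor}

\begin{proof}
By Lemma \ref{L:type} we may assume that the automorphism $\alpha$ is type-preserving. By Theorem \ref{T:main}(2), one of $\alpha$ and $\alpha\tau$ fixes every irreducible character of $\Alt_n$, and hence every class sum. Its extension to the semisimple algebra $K\Alt_n$ fixes the centre pointwise, and so is inner by the Skolem--Noether theorem.
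\end{proof}

\begin{cor}\label{C:ZC}
Every group basis of $\Z\Alt_n$ is conjugate to $\Alt_n$ by a unit of $\Q\Alt_n$.
\end{cor}

\begin{proof}
A group basis $U$ has the same character table as $\Alt_n$ (see \cite{Sehgal}), so $U\cong\Alt_n$ by Oyama's theorem \cite{Oyama}. An isomorphism $\Alt_n\to U$ extends linearly to a normalised automorphism of $\Z\Alt_n$, to which Corollary \ref{C:aut} applies.
\end{proof}

Both corollaries also hold for $n\leq3$, where $\Alt_n$ is abelian and the class sums are the group elements.

\section{Characteristic two}

This section contains the proof of Theorem \ref{T:main}(1). Thus $p=2$, and $\alpha$ is a type-preserving automorphism of $R\Alt_n$.

We do not know that $\alpha$ extends to $\F\Sym_n$. It does, however, give rise to the functor $M\mapsto\Ind((\Res M)^\alpha)$, and we begin by showing that functors of this kind survive perverse equivalences.

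\begin{Def}
Let $B$ be a finite-dimensional $\F$-algebra. A \emph{doubling pair} for $B$ is a pair $(\Phi,\Phi')$ of triangulated endofunctors of $D^b(B)$ such that
\begin{enumerate}
\item $\Phi'$ is both left and right adjoint to $\Phi$;
\item $\Phi$ and $\Phi'$ send modules, regarded as complexes in degree $0$, to modules;
\item $\Phi$ and $\Phi'$ act on the Grothendieck group of $D^b(B)$ as multiplication by $2$.
\end{enumerate}
\end{Def}

By (2), the two functors are exact on modules and commute with taking cohomology. By (3), they send a simple module $L$ to a module with two composition factors, both isomorphic to $L$. In particular, they preserve every Serre subcategory of $B$-mod.

\begin{lem}\label{L:transfer}
Let $(\Phi,\Phi')$ be a doubling pair for $B$.
\begin{enumerate}
\item If $P$ is a projective $B$-module, then $\Phi P\cong P\oplus P$.
\item If $\Theta\colon D^b(B)\to D^b(B')$ is a perverse equivalence, then the functors $\Theta\Phi\Theta^{-1}$ and $\Theta\Phi'\Theta^{-1}$ form a doubling pair for $B'$.
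\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Hom(\Phi P,-)\cong\Hom(P,\Phi'-)$ is exact on modules, so $\Phi P$ is projective. For each simple $L$ we have $\dim\Hom(\Phi P,L)=2\dim\Hom(P,L)$, which determines $\Phi P$.

(2) Write $\Psi=\Theta\Phi\Theta^{-1}$ and $\Psi'=\Theta\Phi'\Theta^{-1}$. Only the second condition of the definition needs proof. We show by induction on $r$ that $\Psi$ and $\Psi'$ send objects of $\A'_r$ to modules, the case $r=0$ being trivial.

Let $M\in\A'_r$. By (P2), the cohomology of $\Theta^{-1}M$ lies in $\A_r$, and lies in $\A_{r-1}$ outside degree $-n_r$. The same then holds for $\Phi\Theta^{-1}M$. Filter this complex by its truncations and apply (P1) to the cohomology modules. We obtain
$$H^j(\Psi M)\in\A'_{r-1}\qquad\text{for all } j\neq0.$$
Suppose that $N=H^j(\Psi M)$ is nonzero for some $j\neq0$. Then $\Psi'N$ is a module by induction. If $j>0$, we may take $j$ maximal, and then
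$$0\neq\Hom(\Psi M,N[-j])\cong\Hom(M,(\Psi'N)[-j]).$$
If $j<0$, we may take $j$ minimal, and then
$$0\neq\Hom(N[-j],\Psi M)\cong\Hom(\Psi'N,M[j]).$$
Both are impossible, as there are no extensions of negative degree between modules. So $\Psi M$ is a module, and the same argument applies to $\Psi'M$.
\end{proof}

The next proposition allows us to use the decomposition matrix of any block which can be reached by interchanging runners.

\begin{prop}\label{P:transport}
Let $\lambda,\nu\in\SC_n$ lie in the same block $B$ of $\F\Sym_n$, and let $w$ be any composition of the operations $s_0$ and $s_1$. Suppose that there is a simple module $L$ for which $[S^{w\lambda}:L]$ and $[S^{w\nu}:L]$ are both odd. Then $\eta_\alpha(\lambda)=\eta_\alpha(\nu)$.
\end{prop}

\begin{proof}
The block idempotent $1_B$ is supported on elements of odd order, so it lies in $\F\Alt_n$. Put $b=\F\Alt_n1_B$. The simple $b$-modules are the composition factors of restrictions of $B$-modules, so twisting by $\alpha$ preserves $b$-mod by \eqref{E:fix}. For $\beta\in\{1,\alpha,\alpha^{-1}\}$ define an exact endofunctor of $B$-mod by
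$$\Phi_\beta M=\Ind\big((\Res M)^\beta\big).$$
Induction and restriction are biadjoint, and $[\Ind\Res M]=2[M]$ in characteristic $2$. Together with \eqref{E:fix}, this shows that $(\Phi_\beta,\Phi_{\beta^{-1}})$ is a doubling pair.

Let $\Theta\colon D^b(B)\to D^b(wB)$ be the composition of the equivalences of Theorem \ref{T:CR} corresponding to $w$. For each simple $wB$-module $D$, with projective cover $P(D)$, let $T_D=\Theta^{-1}P(D)$. The $T_D$ are indecomposable, and $T=\bigoplus_DT_D$ is a tilting complex for $B$. Applying Lemma \ref{L:transfer}(2) repeatedly, and then Lemma \ref{L:transfer}(1), we get
\begin{equation}\label{E:double}
\Ind\Res T_D\;\cong\; T_D\oplus T_D\;\cong\;\Ind\big((\Res T_D)^\alpha\big).
\end{equation}

We claim that $\Res T_L\cong Y\oplus Y^\tau$ for some indecomposable $Y$. The complex $\Res T$ is perfect, and for $j\neq0$ we have
$$\Hom(\Res T,\Res T[j])\cong\Hom(\Ind\Res T,T[j])=0$$
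by \eqref{E:double}. The thick subcategory which it generates contains $\Res B$, and hence $b$. So $\Res T$ is a tilting complex for $b$. By \cite{Rickard}, the classes of its pairwise non-isomorphic indecomposable summands form a $\Z$-basis of the Grothendieck group $K_0$ of projective $b$-modules. This basis is permuted by $\tau$. By Green's indecomposability theorem every projective $B$-module is induced from a projective $b$-module, so
$$[\Res T_L]=x+x^\tau\qquad\text{for some } x\in K_0.$$
Let $Y$ be an indecomposable summand of $\Res T_L$. If $Y^\tau\not\cong Y$, then $Y^\tau$ is another summand. If $Y^\tau\cong Y$, then $Y$ has even multiplicity. On the other hand, $\Res T_L$ has at most two indecomposable summands by \eqref{E:double}. The claim follows.

Now $Y^\alpha$ is a summand of $\Res\Ind((\Res T_L)^\alpha)$, which is isomorphic to $\Res T_L\oplus\Res T_L$ by \eqref{E:double}. Hence
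$$Y^\alpha\cong Y\qquad\text{or}\qquad Y^\alpha\cong Y^\tau.$$

A perfect complex has a virtual ordinary character, the alternating sum of the characters of the lifts of its terms. Let $\psi$ and $\theta$ be those of $Y$ and $T_L$, so that $\Res\theta=\psi+\psi^\tau$. For $\mu\in\{\lambda,\nu\}$, Brauer reciprocity and Theorem \ref{T:CR} give
\begin{align*}
\langle\psi,\chi^\mu_+\rangle+\langle\psi,\chi^\mu_-\rangle=\langle\theta,\chi^\mu\rangle
&=\sum_j(-1)^j\dim\Hom(T_L,S^\mu[j])\\
&=\sum_j(-1)^j\dim\Hom(P(L),\Theta S^\mu[j])\\
&=\pm[S^{w\mu}:L].
\end{align*}
This is odd, so $\langle\psi,\chi^\mu_+\rangle\neq\langle\psi,\chi^\mu_-\rangle$. If $\psi^\alpha=\psi$, then $\alpha$ cannot interchange $\chi^\mu_+$ and $\chi^\mu_-$. If $\psi^\alpha=\psi^\tau$, then $\alpha$ cannot fix them. In either case $\eta_\alpha(\lambda)=\eta_\alpha(\nu)$.
\end{proof}

It remains to choose $w$. We label self-conjugate partitions so that interchanging runners alters the core and keeps the quotient.

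\begin{Def}
For $c\in\Z$ and a partition $\sigma$, let $\lambda(c,\sigma)$ be the self-conjugate partition whose beads on the runner $1-2c+4\Z$ are at the positions
$$x_r=4(\sigma_r-r)+1-2c\qquad(r\geq1).$$
\end{Def}

The other runner is determined by self-conjugacy. Every $2$-core is of the form $\lambda(c,\emptyset)$. The self-conjugate partitions with this $2$-core are the $\lambda(c,\sigma)$, and $|\lambda(c,\sigma)|=|\lambda(c,\emptyset)|+4|\sigma|$. If $i\equiv c\pmod2$, then $s_i$ preserves self-conjugacy and moves each $x_r$ to $x_r-2$. Thus
\begin{equation}\label{E:swap}
s_i\lambda(c,\sigma)=\lambda(c+1,\sigma)\qquad(i\equiv c \bmod 2).
\end{equation}

\begin{lem}\label{L:core}
Suppose that $\tilde\sigma$ is obtained from $\sigma$ by removing a node from row $r$ and then adding a node to row $s\neq r$. Let $c=\sigma_r+\sigma_s-r-s$, and let $i$ be the residue of $c$. Then $\lambda(c,\sigma)^{\{i\}}=\lambda(c,\tilde\sigma)^{\{i\}}$.
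\end{lem}

\begin{proof}
The choice of $c$ gives $x_r+x_s=2$. Put $x=x_r$ and $y=x-4$. On the runner $1-2c+4\Z$, the passage from $\sigma$ to $\tilde\sigma$ replaces the two beads at $x$ and $2-x$ by beads at the two vacant positions $y$ and $2-y$. By self-conjugacy, on the other runner it replaces the beads at $y-2$ and $-y$ by beads at the vacant positions $x-2$ and $-x$. The same result is achieved by the moves
$$x\to x-2,\qquad 2-x\to -x,\qquad y-2\to y,\qquad -y\to2-y.$$
These remove nodes of contents $\pm(x-1)/2$ and add nodes of contents $\pm(y-1)/2$. All four contents are congruent to $c$ modulo $2$.
\end{proof}

\begin{eg*}
For $\sigma=(2,1)$ and $\tilde\sigma=(3)$ we get $c=0$. Here $\lambda(0,\sigma)=(4,4,2,2)$ and $\lambda(0,\tilde\sigma)=(5,3,2,1,1)$. Removing the removable nodes of residue $0$ from either gives $(4,3,2,1)$. For large $c$, the partitions $\lambda(c,\sigma)$ and $\lambda(c,\tilde\sigma)$ lie in a Rouquier block, and Lemma \ref{L:odd} does not apply to them in characteristic $2$.
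\end{eg*}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Write $\lambda=\lambda(c_0,\sigma)$ and $\nu=\lambda(c_0,\tilde\sigma)$, where $|\sigma|=|\tilde\sigma|$. Any two partitions of the same size are connected by moving one node at a time, so we may assume that $\sigma$ and $\tilde\sigma$ are as in Lemma \ref{L:core}. Take $c$ and $i$ from that lemma. By \eqref{E:swap}, and since $s_0$ and $s_1$ are involutions, there is a composition $w$ of them with $w\lambda=\lambda(c,\sigma)$ and $w\nu=\lambda(c,\tilde\sigma)$. As $p=2$ and diagonal hook lengths of self-conjugate partitions are odd, Lemma \ref{L:odd} applies to $w\lambda$ and $w\nu$ with $I=\{i\}$. Proposition \ref{P:transport} now gives $\eta_\alpha(\lambda)=\eta_\alpha(\nu)$.
\end{proof}

\section{Odd characteristic}

We turn to Theorem \ref{T:main}(2). By part (1), $\eta_\alpha(\lambda)$ depends only on the charge of $\lambda$. To compare two charges we are therefore free to choose the partitions as well as the prime.

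\begin{Def}
Let $p$ be an odd prime and $\lambda,\nu\in\SC_n$. We say that $\lambda$ and $\nu$ are \emph{$p$-linked} if
\begin{enumerate}
\item $H(\nu)$ is obtained from $H(\lambda)$ by replacing two elements $h$ and $h'$ by $h-2$ and $h'+2$, neither of which lies in $H(\lambda)$;
\item $p$ divides $h+h'$;
\item $p$ divides no element of $H(\lambda)\cup H(\nu)$.
\end{enumerate}
\end{Def}

\begin{prop}\label{P:link}
If $\lambda$ and $\nu$ are $p$-linked, then $\eta_\alpha(\lambda)=\eta_\alpha(\nu)$.
\end{prop}

\begin{proof}
Note that $p\leq h+h'\leq n$. Let $i$ be the residue of $(h-1)/2$, and let $I=\{i,-i\}$. Then $2i+1\equiv h$ and $2i-1\equiv h-2$ are nonzero modulo $p$, and $(h'+1)/2$ has residue $-i$. We obtain $\nu$ from $\lambda$ by removing nodes of contents $\pm(h-1)/2$ and adding nodes of contents $\pm(h'+1)/2$, so $\lambda^I=\nu^I$. An element of $H(\lambda^I)$ either lies in $H(\lambda)$ or is congruent to $\pm2i-1$ modulo $p$, and so is prime to $p$. Thus Lemma \ref{L:odd} gives a simple $\F\Sym_n$-module $L\cong L\otimes\sgn$ with $[S^\lambda:L]$ and $[S^\nu:L]$ odd.

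As $p$ is odd, Clifford theory gives $\Res L\cong V\oplus V^\tau$, where $V$ and $V^\tau$ are non-isomorphic simple modules which occur in the restriction of no other simple module. By \eqref{E:fix}, $V^\alpha$ is isomorphic to $V$ or $V^\tau$. So the character $\psi$ of the projective cover of $V$ satisfies $\psi^\alpha=\psi$ or $\psi^\alpha=\psi^\tau$. For $\mu\in\{\lambda,\nu\}$ the sum
$$\langle\psi,\chi^\mu_+\rangle+\langle\psi,\chi^\mu_-\rangle=[\Res S^\mu:V]=[S^\mu:L]$$
is odd, so its two terms differ. Hence $\eta_\alpha(\mu)=1$ if $\psi^\alpha=\psi$, and $\eta_\alpha(\mu)=-1$ if $\psi^\alpha=\psi^\tau$.
\end{proof}

The primes that we need are supplied by a version of Bertrand's postulate.

\begin{thm}[Breusch \cite{Breusch}]\label{T:Breusch}
For every $x\geq7$, the interval $(x,2x]$ contains a prime congruent to $1$ and a prime congruent to $3$ modulo $4$.
\end{thm}

\begin{prop}\label{P:descent}
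Suppose that some partition in $\SC_n$ has charge $k$, where $k\geq3$ or $k\leq-2$. Then there are an odd prime $p$ and $p$-linked partitions $\lambda,\nu\in\SC_n$ such that $\ch(\lambda)=k$ and
$$\ch(\nu)=\begin{cases}k-4,&\text{if } k>0;\\ k+4,&\text{if } k<0.\end{cases}$$
\end{prop}

\begin{proof}
Let $d=|k|$, and let $t=1$ if $k>0$ and $t=3$ if $k<0$. A partition of charge $k$ has at least $d$ diagonal hook lengths congruent to $t$ modulo $4$, and $n\equiv k\equiv dt\pmod4$. Therefore
$$n=t+(t+4)+\dots+(t+4d-4)+4m$$
for some $m\geq0$. In each case below we give a prime $p$, a set $H=H(\lambda)$ of $d$ positive integers congruent to $t$ modulo $4$ with sum $n$, and a replacement of two of its elements which yields $H(\nu)$. The two new elements are congruent to $t+2$ modulo $4$. So they do not lie in $H$, and the charge changes as required.

\medskip\noindent
\textbf{Case 1.} $d=2$. Then $t=3$, $n\equiv2\pmod4$ and $n\geq10$. If $n$ has a prime factor $p\geq5$, take $H=\{3,n-3\}$ and replace it by $\{1,n-1\}$. Otherwise $3\mid n$ and $n\geq18$; take $p=3$ and $H=\{7,n-7\}$, and replace it by $\{5,n-5\}$.

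\medskip\noindent
\textbf{Case 2.} $d=3$. Then $n=3t+12+4m$. If $n=21$, take $p=5$ and $H=\{3,7,11\}$, and replace $3,7$ by $1,9$.

For all other $n$ there is a prime $p\nmid n$ with $t+4<p<n/2$. Indeed, $p=7$ works for $n=15,19,23,27$, and $p=11$ works for $n=25$. For $n\geq29$, Theorem \ref{T:Breusch} gives two primes in $(n/4,n/2]$. Both exceed $7$, and since $n$ is odd, the only possible divisor of $n$ in this interval is $n/3$.

The pairs $\{t,2p-t\}$ and $\{t+4,2p-t-4\}$ are disjoint, so one of them does not contain $n-2p$. Let $H$ consist of this pair and $n-2p$, and replace the pair by $t+2,\,2p-t-2$.

\medskip\noindent
\textbf{Case 3.} $d=4$ and $t=3$. Then $n=36+4m$. If $n=36$, take $p=13$ and $H=\{3,7,11,15\}$, and replace $11,15$ by $9,17$. If $n>36$, take $p=5$ and
$$H=\begin{cases}\{3,7,11,n-21\},&\text{if } 5\nmid n-21;\\ \{3,7,19,n-29\},&\text{if } 5\mid n-21,\end{cases}$$
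and replace $3,7$ by $1,9$. In the second alternative $n-21\geq35$, so the four elements are distinct.

\medskip\noindent
\textbf{Case 4.} $d\geq4$ and $(d,t)\neq(4,3)$. Put $M=t+4d$, so that $M=17$ or $M\geq21$. There is a prime $p\geq7$ with
$$p\equiv t+2\pmod4,\qquad M/3<p\leq M-10.$$
Take $p=7$ for $M=17$, $p=11$ for $M=21,25,29$, and $p=13$ for $M=23,27$. For $M\geq31$ use Theorem \ref{T:Breusch} with $x=M/3$, noting that $2M/3\leq M-10$.

A positive integer which is congruent to $t$ modulo $4$ and at most $M$ is prime to $p$, because it is odd, less than $3p$, and different from $p$. Let $N=M-4+4m$. If $p\nmid N$, take
$$H=\{t,t+4,\dots,M-8\}\cup\{N\}.$$
This set contains $p-2$ and $p+2$, which we replace by $p-4$ and $p+4$. If $p\mid N$, then $N>M$, and we take
$$H=\{t,t+4,\dots,M-12\}\cup\{M-4,\,N-4\}.$$
This set contains $p-2$ and $p+2$ if $p\leq M-14$, and it contains $p-6$ and $p+6$ if $p=M-10$. In either event we replace the pair by $p-4$ and $p+4$.

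\medskip
In every case, $p$ divides the sum of the two elements replaced, and divides no element of $H(\lambda)\cup H(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $k_0$ be the unique element of $\{-1,0,1,2\}$ congruent to $n$ modulo $4$. By Theorem \ref{T:main}(1), $\eta_\alpha$ takes a single value on the partitions in $\SC_n$ of any given charge $k$, and $k\equiv k_0\pmod4$. If $k\neq k_0$, then Propositions \ref{P:link} and \ref{P:descent} show that it takes the same value on a partition whose charge is closer to $k_0$ by $4$. By induction on $|k-k_0|$, the function $\eta_\alpha$ is constant.
\end{proof}

\end{document}
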